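# The Two-Loop Translation between $\overline{\rm MS}$ and $\overline{\rm DR}$ in Softly Broken Supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the running parameters of dimensional regularization and dimensional reduction in a general softly broken $N=1$ supersymmetric gauge theory. All gaugino couplings, Yukawa couplings, fermion masses and terms of the scalar potential are converted through two loops, and the gauge couplings through three loops. No new loop integrals are needed, because the $L$-loop conversion is fixed by the way the $\beta$-functions through $L$ loops depend on the number of $\epsilon$-scalars. The results reproduce the known special cases, and we apply them to the Minimal Supersymmetric Standard Model.

## 1. Introduction

Precise predictions of supersymmetric models involve two regularizations. Supersymmetric boundary conditions are imposed in dimensional reduction (DRED) [1] with modified minimal subtraction, $\overline{\rm DR}$. Low-energy effective theories, and the general formulas for renormalization group functions, use dimensional regularization and $\overline{\rm MS}$. A calculation that joins the two at some loop order needs the relation between their parameters at that order.

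Martin and Vaughn [2] gave this relation at one loop for a general softly broken theory, and their result has since been automated and extended to effective operators [3]. The dependence on the $\epsilon$-scalar mass is removed in the $\overline{\rm DR}'$ scheme [4], which is known through two loops [5]. Otherwise, the higher-order results of which we are aware concern special models. For gauge fields coupled to fermions alone, the gauge coupling and fermion mass have been converted through three loops [6]. For supersymmetric QCD without superpotential Yukawa couplings, Mihaila [7] obtained the two-loop relations for the gauge coupling, the gluino coupling, and the quark and gluino masses.

In this paper we give the complete two-loop relations for a general theory. They include the superpotential couplings, the quartic couplings and all soft terms, for a product gauge group. We also convert the gauge couplings at three loops, with scalars and Yukawa couplings present.

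The method starts from the equivalence proof of Jack, Jones and Roberts [8], who compared minimal subtractions in a theory with $N$ extra scalars and expressed the two-loop redefinition through counterterm coefficients. Subtraction at fixed $N$ is also familiar from work on QCD amplitudes [9], and the splitting into pole and regular parts used below is that of [10]. We put the comparison in the form of a recursion involving only $\beta$-functions, and evaluate it for the general theory.

The gauge group is a product of simple factors and at most one $U(1)$, with anomaly-free matter. Gauge couplings are absorbed into the generators $t^A$ and structure constants $f^{ABC}$. The superpotential and soft terms are

$$W=\tfrac16Y^{ijk}\phi_i\phi_j\phi_k+\tfrac12\mu^{ij}\phi_i\phi_j+L^i\phi_i,$$

$$-{\cal L}_{\rm soft}=\phi^\dagger m^2\phi+\left(\tfrac16h^{ijk}\phi_i\phi_j\phi_k+\tfrac12b^{ij}\phi_i\phi_j+e^i\phi_i+\tfrac12M_A\lambda^A\lambda^A+{\rm h.c.}\right).\tag{1.1}$$

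The gaugino coupling is $-\sqrt2(\phi^\dagger\hat t^A\psi)\lambda^A+{\rm h.c.}$, with $\hat t^A=t^A$ in $\overline{\rm DR}$. We define

$$C=t^At^A,\qquad G_A\delta^{AB}=f^{ACD}f^{BCD},\qquad S_A\delta^{AB}={\rm Tr}\,t^At^B .$$

For any $Z_A$ that is constant on each group factor, let $C^Z=\sum_AZ_At^At^A$. A superscript $Z$ on a linear combination of Casimirs means the replacement $C\to C^Z$. When one factor is under discussion, $\bar C$ is the average of $t^At^A$ over its generators, and $K={\rm Tr}\,\bar CC$. With $Y_{ijk}=(Y^{ijk})^*$, we also need

$$P_i^{\,j}=\tfrac12Y_{ikl}Y^{jkl},\qquad Q_i^{\,j}=\tfrac12Y_{ikl}C_kY^{jkl},\qquad R=Q+CP.\tag{1.2}$$

Finally, $\kappa=1/16\pi^2$. Parameters without a scheme label are $\overline{\rm DR}'$ parameters.

## 2. Scheme Conversion from the $\beta$-Functions

We compare two minimal subtractions of a single bare theory in $d=4-n$ dimensions. Add to the model $N$ real adjoint scalars $\chi_i^A$, together with all the $O(N)$-invariant "evanescent" couplings needed to renormalize them. Let $x^I$ stand for all couplings, physical and evanescent. Every graph is a polynomial in $N$, and DRED is the case $N=n=2\epsilon$.

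First subtract the poles at fixed $N$. The renormalized Green functions are then polynomials in $N$ whose coefficients are regular at $n=0$. Setting $N=n$ and letting $n\to0$ gives their values at $N=0$. For physical external fields these are the $\overline{\rm MS}$ Green functions, so the physical components of $x$ are the $\overline{\rm MS}$ couplings. If the bare coupling carries a factor $\mu^{nk_I}$, then

$$\mu\frac{dx^I}{d\mu}=-nk_Ix^I+\beta^I(x,N),\qquad\beta=\sum_L\kappa^L\beta_L.\tag{2.1}$$

At $N=n$ the counterterms are no longer pure poles. Substitute

$$x={\cal F}(x',n)=x'+\sum_L\kappa^Lf_L(x',n),$$

with $f_L$ regular at $n=0$. At order $L$ the function $f_L$ enters the bare couplings additively. Exactly one choice therefore makes them equal to $x'$ plus pure poles, and a regular linear redefinition of the fields does the same for the field renormalizations.

The Green functions remain finite, and all counterterms are now minimal. Minimal counterterms are unique, so the $x'$ are the $\overline{\rm DR}$ couplings, up to a choice of field basis. Hence $x_{\overline{\rm MS}}={\cal F}(x_{\overline{\rm DR}},0)$.

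The $x'$ obey (2.1) with an $n$-independent function $\beta^{\overline{\rm DR}}$. Loop counting gives $\sum_Jk_Jx^J\partial_Jf_L^I=(k_I+L)f_L^I$. Differentiating $x={\cal F}$ with respect to $\mu$ then yields

$$\beta({\cal F},N=n)+n\sum_LL\kappa^Lf_L=\beta^{\overline{\rm DR}}\cdot\partial{\cal F}.\tag{2.2}$$

At order $\kappa^L$, the $n^0$ term of this equation determines $\beta_L^{\overline{\rm DR}}$, and the remaining terms determine $f_L$.

Let a prime on $\beta_L$ denote the coefficient of $N^1$. The one-loop function is linear in $N$, and we write $\mathsf b=\beta_1'$. Then (2.2) gives $f_1=-\mathsf b$. At the next order it reads

$$\beta_2-\mathsf b\cdot\partial\beta_1+2nf_2=\beta_2^{\overline{\rm DR}}-\beta_1^{\overline{\rm DR}}\cdot\partial\mathsf b .$$

The terms linear in $n$ give

$$x_{\overline{\rm MS}}=x-\kappa\,\mathsf b+\tfrac12\kappa^2\left(\mathsf b\cdot\partial\mathsf b-\beta_2'\right)+\cdots.\tag{2.3}$$

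The derivative acts on the evanescent couplings as well as the physical ones.

For $z=1/g^2$, the function $\beta_1^z$ is constant and $\beta_2^z$ is linear in $N$. Thus $f_1^z$ is constant and $f_2^z$ is independent of $n$, and the third order of (2.2) gives

$$f_3^z\big|_{n=0}=-\tfrac13\left(\beta_3'-\mathsf b\cdot\partial\beta_2'\right)^z.\tag{2.4}$$

After differentiating, we set the evanescent couplings to the values produced by dimensional reduction, with zero $\epsilon$-scalar mass. In a softly broken supersymmetric theory this gives the $\overline{\rm DR}'$ scheme [4,5].

We take $\gamma_5$ anticommuting, as in the $\beta$-functions we quote. Traces odd in $\gamma_5$ do not contribute at two loops. In the three-loop gauge $\beta$-function they occur only in pairs of fermion triangles, which vanish by anomaly cancellation [11]. This remains true here, since an $\epsilon$-scalar has the same group factor as a gauge boson.

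## 3. Two-Loop Conversion in a General Gauge Theory

It is easiest to begin without supersymmetry. Take real scalars $\varphi_a$ with generators $\theta^A$ and potential $V$, and Weyl fermions with Yukawa matrices $Y^a$. Define

$$y^a=\begin{pmatrix}0&Y^{a\dagger}\\Y^a&0\end{pmatrix},\qquad T^A=\begin{pmatrix}t^A&0\\0&-t^{AT}\end{pmatrix},\qquad[T^A,y^a]=y^b\theta^A_{ba},\qquad\langle\cdots\rangle=\tfrac14{\rm tr}(\cdots).$$

In this section and in the general formulas of Section 5, $C=T^AT^A$. We also write

$$Y_2=y^by^b,\qquad C_S=\theta^A\theta^A,\qquad\Phi_A\delta^{AB}=\langle T^AT^B\rangle,\qquad I_A\delta^{AB}={\rm Tr}\,\theta^A\theta^B .$$

The field-dependent fermion mass is $y=m+y^a\varphi_a$, and the vector boson squared-mass matrix is $\Omega_{AB}=\frac12\varphi\{\theta^A,\theta^B\}\varphi$. Subscripts $a,b,\dots$ on $V$ and $\Omega$ denote derivatives.

On a matrix element $(y^a)_{jk}$, let $c$ be the Casimir of the scalar $a$, and set

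$$\sigma=C_j+C_k,\qquad\Delta=C_j-C_k,\qquad u=\tfrac12(\sigma-c).$$

Gauge invariance gives $T^Ay^aT^A=u\,y^a$.

The $\epsilon$-scalars have the potential

$$\tfrac12\tilde\Omega_{AB}\chi^A_i\chi^B_i+\tfrac14f^{ABE}f^{CDE}\chi_i^A\chi_j^B\chi_i^C\chi_j^D .$$

Their Dirac matrices anticommute with the $d$-dimensional ones and with $\gamma_5$. On a fermion line, the Yukawa matrices of $\varphi_a$ and $\chi_i^A$ therefore act as $\Gamma_0y^a$ and $\Gamma_i\tau^A$, where $\Gamma_0,\Gamma_i$ generate a Clifford algebra with ${\rm tr}\,1=1$. In particular,

$$\Gamma_i\Gamma_0\Gamma_i=-N\Gamma_0,\qquad\Gamma_j\Gamma_i\Gamma_j\Gamma_i=N(2-N).$$

Dimensional reduction sets $\tau^A=T^A$ and $\tilde\Omega=\Omega$. The general $\beta$-functions [12–14] keep the Yukawa matrices in order along each fermion line, so they apply directly to this theory.

At one loop they are

$$\beta_g/g=-\tfrac{11}3G+\tfrac43\Phi+\tfrac16I,$$

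$$\beta_{y^a}=\tfrac12\{Y_2,y^a\}+2y^by^ay^b+2\langle y^ay^b\rangle y^b-3\{C,y^a\},$$

$$\beta_V=\tfrac12V_{ab}V_{ab}-2\langle y^4\rangle+\tfrac32{\rm Tr}\,\Omega^2+\varphi_a\left(2\langle y^ay^b\rangle-3C_S\delta_{ab}\right)V_b .$$

Their terms linear in $N$ are

$$\mathsf b(g)=\tfrac16Gg,\qquad\mathsf b(y^a)=\tfrac12\{\tau^A\tau^A,y^a\}-2\tau^Ay^a\tau^A,\qquad\mathsf b(V)=\tfrac12{\rm Tr}\,\tilde\Omega^2,$$

$$\mathsf b(\tau^A)=(G_A-C)T^A,\qquad\mathsf b(\tilde\Omega_{CD})=2f^{ACE}f^{BDE}\Omega_{AB}.\tag{3.1}$$

The first line is the one-loop result of [2]. The second line is evaluated at $\tau=T$, $\tilde\Omega=\Omega$.

**Gauge couplings.** The scalar terms in the two-loop $\beta_g/g$ are $\frac13GI+2{\rm Tr}\,\bar C_SC_S-2\langle\bar CY_2\rangle$. Their coefficient of $N$ is $\frac73G^2-2\langle\bar C\tau^A\tau^A\rangle$. Hence, in agreement with [6],

$$g^2/g^2_{\overline{\rm MS}}=1+\tfrac13\kappa G+\kappa^2\left(\tfrac73G^2-2\langle\bar CC\rangle\right)+\kappa^3Z_3 .\tag{3.2}$$

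We find $Z_3$ in Section 5.

**Yukawa couplings.** Table 1 lists every term of the two-loop $\beta_{y^a}$ [12–14] that acquires $N$-dependence. The right column follows by letting the summed scalar indices run over the $\chi_i^A$ in all possible ways. In $y^by^ay^b$, we write $c_b$ for the Casimir of the scalar $b$, and $\sigma',u'$ for the values of $\sigma,u$ on the middle factor.

*Table 1.*

| | Term in $\beta_2$ | Coefficient of $N$ |
|---|---|---|
| 1 | $2y^cy^by^a(y^cy^b-y^by^c)$ | $(4u^2-2u^G)y^a+(4u+4u'-2c_b)y^by^ay^b$ |
| 2 | $-y^b\{Y_2,y^a\}y^b$ | $-\sigma'y^by^ay^b+u\{Y_2,y^a\}$ |
| 3 | $-\frac18\{y^bY_2y^b,y^a\}$ | $-\frac18\{y^bCy^b+CY_2,y^a\}$ |
| 4 | $-\langle y^by^c\rangle(4y^by^ay^c+\frac32\{y^by^c,y^a\})$ | $(4u^\Phi-\frac32\sigma^\Phi)y^a$ |
| 5 | $-2V_{abcd}y^by^cy^d$ | $(c^G-3c^2-\Delta^2)y^a$ |
| 6 | $(\frac1{12}V_{acde}V_{bcde}-3\langle y^ay^bY_2\rangle-2\langle y^ay^cy^by^c\rangle)y^b$ | $(c^2-\frac14c^G)y^a-\langle(C+c)y^ay^b\rangle y^b$ |
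| 7 | $3\{C,y^by^ay^b\}+5y^b\{C,y^a\}y^b$ | $-8\sigma u\,y^a$ |
| 8 | $-\frac14\{7CY_2+y^bCy^b,y^a\}$ | $-(\sigma^2+\Delta^2)y^a$ |
| 9 | $6(T^Ay^ay^bT^Ay^b+y^bT^Ay^by^aT^A)$ | $6(\sigma u-u^G)y^a$ |
| 10 | $(6c_b-12c)y^by^ay^b+\frac92c_b\{y^by^b,y^a\}$ | $(12cu-6u^G+\frac92\sigma^G)y^a$ |
| 11 | $(\frac{11}{12}\sigma^I-\frac14c^I)y^a$ | $(\frac{11}{12}\sigma^G-\frac14c^G)y^a$ |

The first term of row 4 is a self-energy insertion on the internal scalar line, as in [13]. Row 1 uses

$$T^BT^Ay^aT^BT^A=(u^2-\tfrac12u^G)y^a,\qquad[T^A,y^b]\,y^a\,[T^A,y^b]=-c_b\,y^by^ay^b .$$

In row 5, put $p=C_j-u$ and $q=C_k-u$. The three positions of the physical scalar then give $-2(2p^2-\frac12p^G)$, $-2(2q^2-\frac12q^G)$ and $-4pq$.

Varying both $y^a$ and $\tau^A$ in (3.1) gives

$$\mathsf b\cdot\partial\,\mathsf b(y^a)=\left(c^2-2\sigma c+\tfrac34\sigma^2-\tfrac12\Delta^2-\sigma^G+2c^G\right)y^a .$$

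By (2.3), we obtain $y^a_{\overline{\rm MS}}=y^a+\kappa(\frac12\sigma-c)y^a+\kappa^2y^{a(2)}$, where

$$\begin{aligned}y^{a(2)}={}&\left(4c^2-\tfrac72\sigma c+\tfrac78\sigma^2+\tfrac34\Delta^2+\tfrac7{24}\sigma^G-\tfrac{11}4c^G-\tfrac14\sigma^\Phi+c^\Phi\right)y^a\\&+\left(2c+c_b-\sigma-\tfrac12\sigma'\right)y^by^ay^b-\tfrac14(\sigma-c)\{Y_2,y^a\}\\&+\tfrac1{16}\{y^bCy^b+CY_2,y^a\}+\tfrac12\langle(C+c)y^ay^b\rangle y^b .\end{aligned}\tag{3.3}$$

For fermion masses, replace $y^a$ by $m$, set $c=0$, and drop the last term, which renormalizes the external scalar.

**Scalar potential.** Contracting the two-loop scalar $\beta$-functions [12,14] with the fields gives the $N$-dependent terms in Table 2, evaluated at $\chi=0$. Here

$$X=f^{ACE}f^{BDE}\Omega_{AB}\Omega_{CD},\qquad\zeta_{ab}=\tfrac12\langle(C+c)y^ay^b\rangle-\left(\tfrac12C_S^2+\tfrac13C_S^G\right)_{ab}.$$

The matrix $\gamma_{ab}$ is the bracket in row 6 of Table 1 plus $\frac{11}{12}(C_S^I)_{ab}$.

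*Table 2.*

| Term in $\beta_2$ | Coefficient of $N$ |
|---|---|
| $-\frac12V_{ab}V_{acd}V_{bcd}$ | $-\frac12V_{ab}{\rm Tr}\,\Omega_a\Omega_b-{\rm Tr}\,\Omega\Omega_a\Omega_a$ |
| $-2\langle y^ay^b\rangle V_{ac}V_{bc}$ | $-2{\rm Tr}\,\Phi\Omega^2$ |
| $4V_{ab}\langle yy^ayy^b\rangle$ | $-4\Omega_{AB}\langle yT^AyT^B\rangle$ |
| $4\langle Y_2y^4\rangle+8\langle y^ayy^ay^3\rangle+4\langle y^ay^2y^ay^2\rangle$ | $-4\langle[T^A,y]^2y^2\rangle$ |
| ${\rm Tr}\,C_SV''^2+3{\rm Tr}\,\theta^AV''\theta^AV''$ | ${\rm Tr}\,G\Omega^2+3X$ |
| $5\Omega_{AB}{\rm Tr}\,\theta^A\theta^BV''-\frac76{\rm Tr}\,I\Omega^2$ | $5X-\frac76{\rm Tr}\,G\Omega^2$ |
| $\varphi_a\gamma_{ab}V_b$ | $-2\varphi_a\zeta_{ab}V_b$ |

Equation (3.1) gives $\mathsf b\cdot\partial\,\mathsf b(V)=2X$. Therefore $V_{\overline{\rm MS}}=V-\frac12\kappa{\rm Tr}\,\Omega^2+\kappa^2V^{(2)}$, with

$$\begin{aligned}V^{(2)}={}&\tfrac14V_{ab}{\rm Tr}\,\Omega_a\Omega_b+\tfrac12{\rm Tr}\,\Omega\Omega_a\Omega_a+\left[{\rm Tr}\,(\Phi+\tfrac1{12}G)\Omega^2-3X\right]\\&+2\Omega_{AB}\langle yT^AyT^B\rangle+2\langle[T^A,y]^2y^2\rangle+\varphi_a\zeta_{ab}V_b .\end{aligned}\tag{3.4}$$

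This converts the quartic, cubic, quadratic and linear couplings together.

## 4. Two-Loop Conversion in Softly Broken Supersymmetry

For the model (1.1), the fermion mass matrix has blocks

$${\cal M}^{ij}=W^{ij},\qquad{\cal M}^{iA}=\sqrt2(\phi^\dagger t^A)^i,\qquad{\cal M}^{AB}=M_A\delta^{AB}.$$

It follows that $\Phi=\frac12(G+S)$ and $I=2S$. The other invariants are:

- On the $\psi_i$: $Y_2=2(P+C)$ and $y^bCy^b=2(Q+C^G)$.
- On the gauginos: $Y_2=2S$ and $y^bCy^b=2K$.
- On the scalars: $\langle y^ay^b\rangle=\frac12P+C$ and $\langle Cy^ay^b\rangle=\frac12(Q+C^2+C^G)$, so that $\zeta=\frac14(R+C^2)-\frac1{12}C^G$.

The vertex term in (3.3) is built from $Y^{njl}\,{\cal M}^*_{lL}\,\partial{\cal M}^{LJ}/\partial\phi^{*n}$ and its transpose. If $L$ is a gaugino, it multiplies $Y^{ijk}$ by

$$\sum_A(C_j-C_i-C_k)^{(A)}\left(\tfrac32C_i-C_j-\tfrac12G_A\right)+(j\leftrightarrow k)=\sigma c-3c^2-\Delta^2+c^G .$$

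Here $(A)$ selects the contribution of the generator $A$ to the Casimirs, and $c=C_i$. If $L$ is a chiral fermion, the vertex term adds $(G_A-C)Pt^A+\frac12U^A$ to $\hat t^A$, where

$$(U^A)_i^{\,j}=Y_{iml}Y^{jnl}(t^A)_n^{\,m}(C_n-C_l).$$

The analogous term with $\mu_{lm}$ vanishes, because $\mu_{lm}(t^A)_n^{\,m}$ is antisymmetric in $l,n$.

Substituting in (3.2) and (3.3), we find

$$g^2/g^2_{\overline{\rm MS}}=1+\tfrac13\kappa G+\kappa^2\left(\tfrac43G^2-K\right)+\kappa^3Z_3,\tag{4.1}$$

$$M_{\overline{\rm MS}}=M\left[1+\kappa G+\kappa^2\left(\tfrac{23}6G^2-2GS+\tfrac14K\right)\right],\tag{4.2}$$

$$\begin{aligned}\hat t^A_{\overline{\rm MS}}={}&t^A+\tfrac12\kappa(G_A-C)t^A+\tfrac12\kappa^2U^A\\&+\kappa^2\Big[3C^2-\tfrac{15}4CG_A+\tfrac{43}{24}G_A^2-\tfrac{41}{24}C^G+\tfrac38C^S\\&\qquad-\tfrac12G_AS_A+\tfrac18K_A+\tfrac38R+(\tfrac12G_A-C)P\Big]t^A .\end{aligned}\tag{4.3}$$

The coupling of the scalar $\phi_i$ to $\psi_j\psi_k$ is

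$$\begin{aligned}[Y^i_{\overline{\rm MS}}]^{jk}=\Big\{1&+\kappa(\tfrac12\sigma-c)+\kappa^2\Big[\tfrac74c^2-2\sigma c+\tfrac7{16}\sigma^2-\tfrac3{16}\Delta^2+\tfrac7{24}\sigma^G-c^G\\&-\tfrac18\sigma^S+\tfrac12c^S-\tfrac12(\sigma-c)(P_j+P_k)+\tfrac18(R_j+R_k)+\tfrac14R_i\Big]\Big\}Y^{ijk},\end{aligned}\tag{4.4}$$

where a subscript on $P$ or $R$ names the index on which that matrix acts. The fermion mass $\mu^{jk}$ obeys (4.4) with $c=\Delta=0$ and $R_i$ omitted.

We next reduce the potential. Set

$$t^{AB}=\{t^A,t^B\},\qquad\Omega_{AB}=\phi^\dagger t^{AB}\phi,\qquad\hat\Omega_{AB}=\phi^\dagger Ct^{AB}\phi,\qquad D^A=\phi^\dagger t^A\phi,$$

$$w^{ij}=W^{ij},\qquad(\nu^A)^{ij}=Y^{ijk}(t^A\phi)_k,\qquad W_i=(W^i)^* .$$

The first term of (3.4) is $\frac14\,d^2V(\phi+s\,t^{AB}\phi)/ds^2$ at $s=0$, summed over $A,B$. If $t^A\otimes t^A=\xi$ on a pair of indices, then $\frac14t^{AB}\otimes t^{AB}=\omega\equiv\xi^2+\frac14\xi^G$. On the pair $j,k$ of $Y^{ijk}$ or $h^{ijk}$, the value is $\xi_i=\frac12(C_i-C_j-C_k)$.

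The fifth term of (3.4) is $-{\rm Tr}\,H{\cal M}^\dagger{\cal M}$, where $H=\sum_A\delta_A{\cal M}^\dagger\delta_A{\cal M}$ and $\delta_A\phi=it^A\phi$. Gauge invariance of $W$ gives the blocks

$$({\cal M}^\dagger{\cal M})_{\psi\psi}=w^\dagger w+2t^B\phi\phi^\dagger t^B,\qquad H_{\psi\psi}=\nu^{A\dagger}\nu^A+2t^Bt^A\phi\phi^\dagger t^At^B,$$

$$({\cal M}^\dagger{\cal M})_i^{\,B}=\sqrt2\,(t^B)_i^{\,j}(M_B\phi_j-W_j),\qquad H_B^{\,i}=\tfrac1{\sqrt2}\,\xi_lY^{ljk}\phi_j\phi_k(t^B)_l^{\,i},$$

$$({\cal M}^\dagger{\cal M})_B^{\,C}=2\phi^\dagger t^Ct^B\phi+|M_B|^2\delta^{BC},\qquad H_B^{\,C}=2\phi^\dagger t^At^Ct^Bt^A\phi .$$

Let $\Theta^2$ be the squared norm of $\phi^\dagger t^{(A}t^Bt^{C)}\phi$, symmetrized with unit weight, and let ${\cal D}=\sum_AG_A^2D^AD^A$. The commutation relations and the Jacobi identity give

$$\Omega_{AB}\,\phi^\dagger t^Ct^At^Bt^C\phi=\tfrac12\left({\rm Tr}\,\Omega\hat\Omega-{\rm Tr}\,G\Omega^2+X\right),$$

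$$\sum\left(\phi^\dagger\{t^C,t^{AB}\}\phi\right)^2=16\Theta^2+\tfrac13{\cal D},$$

$$\sum|\phi^\dagger t^At^Bt^C\phi|^2=\Theta^2+\tfrac1{12}{\cal D}+\tfrac1{16}\left(3{\rm Tr}\,G\Omega^2-2X\right).$$

With $V=\frac12D^AD^A$, and with $W^i$, $w$, $\nu^A$ and $M_A$ omitted, the six terms of (3.4) are, in order:

1. $4\Theta^2+\frac1{12}{\cal D}+D^A\phi^\dagger t^A(2C^2-2CG_A+\frac34G_A^2-\frac12C^G)\phi$
2. $2{\rm Tr}\,\Omega\hat\Omega-{\rm Tr}\,G\Omega^2+\frac12X$
3. ${\rm Tr}\,(\frac12S+\frac7{12}G)\Omega^2-3X$
4. $2X-{\rm Tr}\,G\Omega^2$
5. $-4\Theta^2-\frac13{\cal D}-{\rm Tr}\,\Omega\hat\Omega+\frac14{\rm Tr}\,G\Omega^2-\frac12X-G_AD^A\phi^\dagger t^A(C-\frac12G_A)\phi$
6. $2D^A\phi^\dagger t^A\zeta\phi$

The $\Theta^2$ terms cancel. Writing $V^{(2)}=V_D^{(2)}+V_F^{(2)}+V^{(2)}_{\rm soft}$, we have

$$\begin{aligned}V_D^{(2)}={}&{\rm Tr}\,\Omega\hat\Omega+{\rm Tr}\left(\tfrac12S-\tfrac76G\right)\Omega^2-X\\&+D^A\phi^\dagger t^A\left(G_A^2-3G_AC+\tfrac52C^2-\tfrac23C^G+\tfrac12R\right)\phi .\end{aligned}\tag{4.5}$$

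Among the superpotential terms, the first term of (3.4) contains $\frac12|wt^{AB}\phi|^2$. This cancels against the piece of the fifth term

$$-2|wt^Bt^A\phi|^2=-\tfrac12|wt^{AB}\phi|^2-\tfrac12C_i^G|W^i|^2 .$$

What remains is

$$\begin{aligned}V_F^{(2)}={}&\left\{\left[W^{ij}(\zeta\phi)_j+(\omega_i+C_i\xi_i)Y^{ijk}\phi_j\phi_k\right]W_i+{\rm c.c.}\right\}-\tfrac12C_i^G|W^i|^2\\&-2\sum_{A,B}|\nu^At^B\phi|^2-{\rm Tr}\,\nu^{A\dagger}\nu^Aw^\dagger w-\Omega_{AB}{\rm Tr}\,w^\dagger t^{AT}wt^B .\end{aligned}\tag{4.6}$$

The soft scalar couplings enter through the first and last terms of (3.4). The gaugino masses enter through the fourth and fifth. The resulting $V^{(2)}_{\rm soft}$ has the form of the scalar terms in (1.1), with coefficients

$$(m^2)^{(2)}=\left(\tfrac52C^2-\tfrac23C^G\right)m^2+\tfrac14\{R,m^2\}+2\sum_A|M_A|^2(G_A-C)t^At^A,\tag{4.7}$$

$$h^{(2)ijk}=\sum_{\rm cyclic}\left[\left(\tfrac14R_i+\tfrac74C_i^2-\tfrac13C_i^G-C_jC_k\right)h^{ijk}+C_i^M(C_j+C_k-C_i)Y^{ijk}\right],\tag{4.8}$$

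$$b^{(2)ij}=\left[\tfrac52C_i^2-\tfrac23C_i^G+\tfrac14(R_i+R_j)\right]b^{ij},\qquad e^{(2)i}=\tfrac14R_i\,e^i .\tag{4.9}$$

Thus the soft scalar terms, which are the same in both schemes at one loop, differ at two loops. When $\mu$ or $L$ is nonzero, (4.6) supplies further terms of dimension less than four. Equations (4.1)–(4.9) cover every parameter of the model.

These formulas can be checked in several ways.

(i) For supersymmetric QCD, set $Y=0$, $G=g^2C_A$, $C=g^2C_F$, $S=2g^2T_FN_f$ and $K=SC$. Equations (4.1)–(4.4) then reproduce Eqs. (1), (3), (5) and (6) of [7]. For instance, the two-loop term of $\hat g^2_{\overline{\rm MS}}/g^2$ is $\kappa^2g^4$ times

$$\tfrac{23}6C_A^2-\tfrac{137}{12}C_AC_F+\tfrac{25}4C_F^2+2T_FN_f(C_F-C_A).$$

(ii) If an $\epsilon$-scalar mass is kept, so that $\tilde\Omega=\Omega+m_\epsilon^2$, the same calculation adds to $m^2_{\overline{\rm MS}}$ the term

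$$m_\epsilon^2\left[-2\kappa C+\kappa^2(4C^2-6C^G+2C^S+2Q-CP)\right].$$

This is the $\overline{\rm DR}\to\overline{\rm DR}'$ shift of [5].

(iii) Both regularizations preserve the $R$-symmetry of extended supersymmetry. In an $N=2$ theory, (4.3) must therefore agree with (4.4) for a hypermultiplet scalar. With hypermultiplet index $S_h$, both give the two-loop coefficient

$$\tfrac98C^2-\tfrac{41}{24}CG+\tfrac5{12}G^2+\tfrac12S_h(C-G).$$

In the $N=4$ theory with gauge group $SU(2)$ and $g=1$, take two real scalars with orthogonal unit values in the gauge algebra. They may be placed in one chiral multiplet or in two. Equations (4.5) and (4.6) give $V^{(2)}=-26/3$ in either case.

(iv) On the Coulomb branch of the same theory, with $W$-boson squared mass $\rho$, they give $V^{(2)}=-\frac23\rho^2$. We can test this directly in dimensional regularization, in units with $\kappa=1$. The tadpole integral is $J=-(\rho/\epsilon)[1+\epsilon(1-\ln\rho/\mu^2)+\cdots]$.

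In background Feynman gauge the two-loop vacuum graphs sum to $-\epsilon(8-2\epsilon)J^2$. Inserting the one-loop shifts of the gauge coupling and the potential adds $-\frac23(3-2\epsilon)\rho J$ and $-14\rho J$. The logarithms cancel, and the finite part is $+\frac23\rho^2$. The total vacuum energy therefore vanishes, as supersymmetry requires.

## 5. Three-Loop Conversion of the Gauge Couplings

The three-loop gauge $\beta$-function is given in [11] for a simple group and in [14] for a product. Its terms involving scalars are listed in Table 3, in the notation of Section 3. A bar replaces the Casimirs by their barred versions. In rows 2 and 6, the index $A$ is averaged over the group factor under discussion.

*Table 3.*

| | Term in $\beta_3/g$ | Coefficient of $N$ |
|---|---|---|
| 1 | $\frac{545}{216}G^2I-\frac{29}{27}G\Phi I+\frac1{108}GI^2-\frac{23}{18}\langle\bar CC^I\rangle+{\rm Tr}\,\bar C_S(\frac{25}4GC_S+\frac{679}{72}C_S^G-\frac{25}9C_S^\Phi-\frac{49}{72}C_S^I+\frac{29}4C_S^2)$ | $\frac{2749}{108}G^3-\frac{104}{27}G^2\Phi-\frac{143}{216}G^2I-\frac{49}{72}{\rm Tr}\,\bar C_SC_S^G-\frac{23}{18}\langle\bar CC^G\rangle$ |
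| 2 | $\frac12V_{abcd}(\theta^A\theta^B)_{ab}(\theta^A\theta^B)_{cd}$ | $\frac14G^2I-\frac18G^3$ |
| 3 | $-\frac1{24}\bar c_aV_{abcd}V_{abcd}$ | $\frac38G^3+\frac18G^2I-\frac18{\rm Tr}\,\bar C_S(4C_S^2+4GC_S-C_S^G)$ |
| 4 | $-\langle\bar C(\frac52C+14c_a+12G)y^ay^a\rangle-\frac12\langle\bar Cy^aCy^a\rangle+\bar c_a\langle(\frac92G-7c_a-2C)y^ay^a\rangle$ | $-\langle\bar C(3C^2+14C^G+14GC)\rangle-\frac52G^2\Phi$ |
| 5 | $\langle(7\bar C-\bar c_a)y^ay^b\rangle\langle y^ay^b\rangle$ | $7\langle\bar CC^\Phi\rangle-G\Phi^2$ |
| 6 | $\frac14\langle\bar CY_2^2\rangle+\frac34\langle\bar Cy^aY_2y^a\rangle+\bar c_a\langle y^ay^aY_2\rangle+\langle(3\bar C-2\bar c_a)y^ay^by^ay^b\rangle+2\langle(y^aT^Ay^a)^2\rangle$ | $\langle\bar C(6C^2-3C^G-4GC)\rangle+2G^2\Phi+\langle\Lambda y^ay^a\rangle$ |

In row 2 we used $f^{ACE}f^{BDE}{\rm Tr}\,\{\theta^A,\theta^B\}\{\theta^C,\theta^D\}=\frac12d(G)G^2I$, where $d(G)$ is the dimension of the factor. In row 3 we used the squared norm of the pure $\epsilon$-scalar quartic tensor, which is $9(N^2-N)G^2d(G)$.

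The quantity $\Lambda$ collects the terms of row 6 with one physical scalar and one $\epsilon$-scalar. Taking the five structures in order,

$$\begin{aligned}\Lambda&=\tfrac18(\bar\sigma\sigma+\bar\Delta\Delta)+\tfrac38\bar\sigma\sigma+\tfrac12(\bar c\sigma+G\bar\sigma)+(2\bar cu+2G\bar u-3\bar\sigma u)+2(\sigma-G)\bar u\\&=\tfrac18\bar\Delta\Delta+\tfrac12\bar c\sigma+\tfrac32\bar\sigma c-\bar cc+\tfrac12G\bar\sigma .\end{aligned}$$

Let $B$ be the sum of the right column of Table 3. Equations (2.4) and (3.1) give, for any of the theories of Section 3,

$$Z_3=\tfrac23B-\tfrac{14}{27}G^3+\tfrac83\langle\bar C(C^G-C^2)\rangle .\tag{5.1}$$

In the supersymmetric model, a fermion trace is one half of the sum over the chiral fermions and gauginos. A scalar trace is twice the trace over chiral multiplets. The Yukawa couplings give

$$\langle\Lambda y^ay^a\rangle={\rm Tr}\,\bar C\left(\tfrac94C^2+\tfrac34C^G+\tfrac{15}4GC+\tfrac54G^2-\tfrac34CP+\tfrac{15}4Q+GP\right).$$

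The three-loop term in (4.1) is therefore

$$\begin{aligned}Z_3={}&\tfrac{137}{27}G^3-\tfrac16GS(G+S)\\&+{\rm Tr}\,\bar C\left(\tfrac12C^2-\tfrac{25}6GC-\tfrac{23}6C^G+\tfrac76C^S+\tfrac23GP-\tfrac12CP+\tfrac52Q\right).\end{aligned}\tag{5.2}$$

The four-loop $\beta$-functions of pure super-Yang–Mills theory provide a check. With $a=\kappa G$, the coefficients of $d(1/a)/d\ln\mu^2$ are $(3,6,21,102)$ in $\overline{\rm DR}$ [6] and $(3,6,19,752/9)$ in $\overline{\rm MS}$ [15]. Substituting (4.1), the two agree at order $a^3$ only if

$$94-6Z_3/G^3=\tfrac{752}9-20 .$$

This requires $Z_3=\frac{137}{27}G^3$, as found in (5.2).

## 6. The Minimal Supersymmetric Standard Model

With $g_1$ in the grand-unified normalization, $G_a/g_a^2=(0,2,3)$ and $S_a/g_a^2=(33/5,7,6)$. Also $K_a=\frac14g_a^2\sum_bB^{(2)}_{ab}g_b^2$, with the matrix $B^{(2)}_{ab}$ of [2]. Equation (4.2) gives

$$\begin{aligned}M_1^{\overline{\rm MS}}/M_1&=1+\kappa^2g_1^2\left(\tfrac{199}{400}g_1^2+\tfrac{27}{80}g_2^2+\tfrac{11}{10}g_3^2\right),\\M_2^{\overline{\rm MS}}/M_2&=1+2\kappa g_2^2+\kappa^2g_2^2\left(\tfrac9{80}g_1^2-\tfrac{545}{48}g_2^2+\tfrac32g_3^2\right),\\M_3^{\overline{\rm MS}}/M_3&=1+3\kappa g_3^2+\kappa^2g_3^2\left(\tfrac{11}{80}g_1^2+\tfrac9{16}g_2^2+\tfrac12g_3^2\right).\end{aligned}\tag{6.1}$$

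Keeping only $g_3$, $y_t$ and $y_b$, the strong coupling and the Higgs–top–top coupling satisfy

$$g_3^2/g_{3,\overline{\rm MS}}^2=1+\kappa g_3^2+4\kappa^2g_3^4+\kappa^3g_3^4\left(6y_t^2+6y_b^2-\tfrac{62}3g_3^2\right),\tag{6.2}$$

$$y_t^{\overline{\rm MS}}/y_t=1+\tfrac43\kappa g_3^2+\kappa^2g_3^2\left(\tfrac{31}9g_3^2-\tfrac94y_t^2-\tfrac{13}{12}y_b^2\right).\tag{6.3}$$

A new feature at two loops is that the $\overline{\rm MS}$ gaugino couplings depend on flavor. For $W=H_uQY_uu+H_dQY_dd+\cdots$, equation (4.3) shows that the gluino coupling of the quark doublets contains

$$\kappa^2\left[\left(\tfrac14g_3^2+\tfrac3{64}g_2^2+\tfrac3{320}g_1^2\right)Y_u^*Y_u^T+\left(\tfrac14g_3^2+\tfrac3{64}g_2^2+\tfrac{23}{320}g_1^2\right)Y_d^*Y_d^T\right]t^A .\tag{6.4}$$

A two-loop calculation in dimensional regularization must include this term in order to describe the supersymmetric theory.

## 7. Conclusion

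We have extended the one-loop dictionary of [2] to two loops for every parameter of a general softly broken $N=1$ theory, and to three loops for its gauge couplings. The corrections in (6.1)–(6.4) beyond one loop are typically of order $10^{-4}$ or less, although they grow with the size of the representations. They are needed whenever $\overline{\rm DR}'$ boundary conditions are matched to an $\overline{\rm MS}$ effective theory at full two-loop accuracy. Equations (3.2)–(3.4) and (5.1) do not assume supersymmetry, and apply to such effective theories as well.

We have not treated kinetic mixing between several $U(1)$ factors. The recursion (2.2) can be continued with the general three- and four-loop $\beta$-functions [16]. At that order, however, traces involving the Levi-Civita tensor contribute in DRED [17] and must be included in the $N$-dependence.

## References

[1] W. Siegel, Phys. Lett. 84B (1979) 193; D. M. Capper, D. R. T. Jones and P. van Nieuwenhuizen, Nucl. Phys. B167 (1980) 479.

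[2] S. P. Martin and M. T. Vaughn, Phys. Lett. B318 (1993) 331.

[3] D. Stöckinger and P. Varso, Comput. Phys. Commun. 183 (2012) 422; B. Summ and A. Voigt, JHEP 08 (2018) 026.

[4] I. Jack, D. R. T. Jones, S. P. Martin, M. T. Vaughn and Y. Yamada, Phys. Rev. D50 (1994) 5481.

[5] S. P. Martin, Phys. Rev. D65 (2002) 116003.

[6] R. Harlander, P. Kant, L. Mihaila and M. Steinhauser, hep-ph/0607240; R. Harlander, D. R. T. Jones, P. Kant, L. Mihaila and M. Steinhauser, hep-ph/0610206; I. Jack, D. R. T. Jones, P. Kant and L. Mihaila, arXiv:0707.3055.

[7] L. Mihaila, arXiv:0908.3403. The gauge coupling relation appeared earlier in R. Harlander, L. Mihaila and M. Steinhauser, Phys. Rev. D72 (2005) 095009.

[8] I. Jack, D. R. T. Jones and K. L. Roberts, hep-ph/9401349.

[9] C. Gnendiger, A. Signer and D. Stöckinger, Phys. Lett. B733 (2014) 296.

[10] A. Connes and D. Kreimer, Commun. Math. Phys. 216 (2001) 215.

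[11] A. G. M. Pickering, J. A. Gracey and D. R. T. Jones, hep-ph/0104247.

[12] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B222 (1983) 83; B236 (1984) 221; B249 (1985) 70; M. Luo, H. Wang and Y. Xiao, hep-ph/0211440; I. Schienbein, F. Staub, T. Steudtner and K. Svirina, arXiv:1809.06797.

[13] I. Jack and C. Poole, arXiv:1411.1301.

[14] C. Poole and A. E. Thomsen, JHEP 09 (2019) 055.

[15] T. van Ritbergen, J. A. M. Vermaseren and S. A. Larin, Phys. Lett. B400 (1997) 379.

[16] A. Bednyakov and A. Pikelner, Phys. Rev. Lett. 127 (2021) 041801; J. Davies, F. Herren and A. E. Thomsen, JHEP 01 (2022) 051; T. Steudtner and A. E. Thomsen, arXiv:2408.05267.

[17] M. Chakraborty and S.-O. Moch, arXiv:2603.02892; M. A. Bezuglov, B. A. Kniehl and V. N. Velizhanin, arXiv:2609.40326.
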